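\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathcal{M}^2_{\alpha,\beta}}
\newcommand{\ZZ}{\mathcal{Z}_{\alpha,\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The constrained phase-field Willmore flow]{A short proof of well-posedness for the phase-field Willmore flow with volume and area constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colli and Lauren\c cot showed that a phase-field version of the Willmore flow with prescribed volume and area has a unique global solution, provided that the two constraints are nowhere degenerate. A short proof of their theorem is given. The solution is obtained as a limit of unconstrained gradient flows of polynomials in finitely many variables, and the area multiplier is controlled by finitely many Fourier coefficients. Uniqueness follows from an algebraic identity for the area functional, with no Lipschitz estimate on the multiplier.
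\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vesicle is a closed lipid bilayer, so thin compared with its diameter that it is usually regarded as a surface. In the theory of Canham \cite{Ca70} and Helfrich \cite{He73}, its equilibrium shapes minimize a bending energy among surfaces of given area which enclose a given volume. The simplest such energy is the Willmore functional, the integral of the squared mean curvature. Relaxation to equilibrium is then modelled by the Willmore flow with two Lagrange multipliers. Phase-field models avoid tracking the surface by representing it as the transition layer of an order parameter defined on a fixed domain, see, e.g., \cite{DLRW05,DLW04}.

To describe the model, let $\Omega\subset\RR^d$, $1\le d\le 3$, be a bounded connected open set with smooth boundary and outward normal $\mathbf n$. We write $\overline w$ for the average of $w$ over $\Omega$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(\Omega)$, and
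$$
H^2_N(\Omega):=\{w\in H^2(\Omega)\ :\ \nabla w\cdot\mathbf n=0 \text{ on }\partial\Omega\}\,.
$$
Fix $a>0$ and put $W(r):=a(r^2-1)^2/4$ and $\mu[w]:=-\Delta w+W'(w)$. Volume, area, and bending energy are represented by $\overline w$,
$$
F[w]:=\frac12\|\nabla w\|_2^2+\int_\Omega W(w)\,dx\,,\qquad\text{and}\qquad E[w]:=\frac12\|\mu[w]\|_2^2\,,
$$
respectively. The $L^2$-gradient flow of $E$ at fixed volume and area reads
\begin{equation}\label{eq}
\partial_t v=\Delta\mu-W''(v)\,\mu+A+B\,\mu\,,\qquad \mu=\mu[v]\,,
\end{equation}
with homogeneous Neumann conditions for $v$ and $\mu$. The multipliers $A$ and $B$ depend on time only and keep $\overline v$ and $F[v]$ constant.

Much of the analysis of such models replaces the area constraint by a quadratic penalty of fixed strength. In this way, and with an additional coupling to the Navier-Stokes equations, weak solutions are constructed by the Galerkin method in \cite{CG15,DLL07,WX13}. Exact constraints were treated by Colli and Lauren\c cot, first for the volume alone \cite{CL11} and then for both volume and area \cite{CL12}. The purpose of this paper is to give a short proof of the main result of \cite{CL12}.

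Its statement requires some notation. For $\alpha\in\RR$, let $\beta_\alpha$ be the infimum of $F$ over the functions of $H^1(\Omega)$ with average $\alpha$. For $\beta>\beta_\alpha$, set
\begin{align*}
\MM&:=\{w\in H^2_N(\Omega)\ :\ \overline w=\alpha\,,\ F[w]=\beta\}\,,\\
\ZZ&:=\{w\in\MM\ :\ \mu[w]=\overline{W'(w)}\ \text{ in }\Omega\}\,.
\end{align*}
As $\overline{\Delta w}=0$ for $w\in H^2_N(\Omega)$, the set $\ZZ$ consists of those $w\in\MM$ for which $\mu[w]$ is constant.

\begin{theorem}[Colli and Lauren\c cot \cite{CL12}]\label{th:main}
Let $\alpha\in\RR$ and $\beta>\beta_\alpha$ satisfy
\begin{equation}\label{hyp}
\ZZ=\emptyset\,,
\end{equation}
and let $v_0\in\MM$. There is exactly one function
$$
v\in\mathcal C([0,\infty)\times\overline\Omega)\cap L^\infty(0,\infty;H^2(\Omega))
$$
with $v(0)=v_0$ which has the following properties for every $T>0$: $v(T)\in\MM$, the function $\mu:=\mu[v]$ belongs to $L^2(0,T;H^2_N(\Omega))$, and \eqref{eq} holds a.e.\ in $Q_T:=(0,T)\times\Omega$ for some $A,B\in L^2(0,T)$. At almost every time, the multipliers satisfy
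\begin{align}
A+B\,\overline\mu&=\overline{W''(v)\mu}\,,\label{idA}\\
B\,\|\mu-\overline\mu\|_2^2&=\|\nabla\mu\|_2^2+\int_\Omega W''(v)\,\mu^2\,dx-\overline{W''(v)\mu}\int_\Omega\mu\,dx\,.\label{idB}
\end{align}
Finally, for every $T>0$ there is $\varepsilon(T)>0$ such that
\begin{equation}\label{low}
\|(\mu-\overline\mu)(t)\|_2\ge\varepsilon(T)\,,\qquad t\in[0,T]\,.
\end{equation}
\end{theorem}

The decay of the energy, also established in \cite{CL12}, is recovered as well.

\begin{corollary}\label{co:decay}
If $v$ is the solution given by Theorem~\ref{th:main}, then $E[v(t)]\le E[v(s)]$ whenever $t\ge s\ge0$.
\end{corollary}

The only earlier proof of Theorem~\ref{th:main} known to us is the original one. It discretizes time and minimizes over $\MM$ at each step, and it has three technical parts. The Euler-Lagrange equation of a step is derived by constructing regularized variations which stay in $\MM$. The discrete multipliers and the $H^2$-norm of the discrete $\mu$ are estimated by means of a lower bound for $\mu-\overline\mu$ in $H^1(\Omega)'$, uniform on sublevel sets of $E$. For uniqueness, a Lipschitz estimate for $B$ is extracted from \eqref{idB} and \eqref{low}.

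We proceed differently, by penalizing the area constraint with strength $n$ on a Galerkin space of dimension $n$. The scheme is then an ordinary differential equation with polynomial right-hand side, and no constrained variation is needed. Its energy identity alone produces a limit curve $v$ in $\MM$. Only then is \eqref{hyp} used, and only along this curve: one covering of $[0,T]$ gives both \eqref{low} and a bound on the approximate multipliers. The regularity of $\mu$ and the multiplier $A$ are read off from the limit equation. Lastly, two functions $w_1,w_2$ with the same area satisfy
$$
\ip{\mu[w_1]+\mu[w_2]}{w_1-w_2}=O\big(\|w_1-w_2\|_2^2\big)\,,
$$
so that the uniqueness proof needs nothing about $B$ beyond $B\in L^2(0,T)$.

Several of these ideas come from earlier work. The penalized energy and its Galerkin approximation appear, for a fixed penalty, in \cite{CG15,DLL07,WX13}. Obtaining a Lagrange multiplier as the limit of penalty terms is classical in optimization \cite{Be69,Mc73}. The use of the fact that a chord of a smooth constraint set is orthogonal to the normals up to second order is familiar from the theory of gradient flows on non-convex sets, see, e.g., \cite{MST89}. From \cite{CL12} we keep the principle of bounding $B$ by $1+\|\partial_tv\|_2$ through a weak norm of $\mu-\overline\mu$, the observation that $B\mu$ passes to the limit because $B$ does not depend on $x$, and the $L^2$-framework of the uniqueness proof. No result of the papers cited in this paragraph is used.

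Section~\ref{sec:prep} recalls the standard tools and contains two elementary lemmas. The scheme is introduced in Section~\ref{sec:scheme} and its limit is identified in Section~\ref{sec:exist}. Uniqueness and Corollary~\ref{co:decay} are proved in Section~\ref{sec:uniq}.

\section{Preliminaries}\label{sec:prep}

We use the following standard facts. First, $-\Delta$ with domain $H^2_N(\Omega)$ is self-adjoint in $L^2(\Omega)$ and has an orthonormal basis of eigenfunctions $(e_j)_{j\ge0}$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ and $e_0$ constant. A function $w\in L^2(\Omega)$ lies in $H^2_N(\Omega)$ if and only if $\sum_j\lambda_j^2\ip{w}{e_j}^2<\infty$, and then
\begin{equation}\label{ell}
-\Delta w=\sum_{j\ge1}\lambda_j\ip{w}{e_j}\,e_j\,,\qquad \|w\|_{H^2}\le C\,(\|w\|_2+\|\Delta w\|_2)\,.
\end{equation}
Second, since $d\le3$, the space $H^1(\Omega)$ is continuously embedded in $L^6(\Omega)$, and $H^2(\Omega)$ is compactly embedded in $Y:=H^1(\Omega)\cap\mathcal C(\overline\Omega)$. Third, by the Aubin-Lions-Simon lemma \cite[Corollary~4]{Si87}, a bounded sequence in $L^\infty(0,T;H^2(\Omega))$ whose time derivatives are bounded in $L^2(Q_T)$ is relatively compact in $\mathcal C([0,T];Y)$.

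Note that $F$ is continuous on $Y$ and $E$ is continuous on $H^2(\Omega)$. Together, these functionals are coercive.

\begin{lemma}\label{le:coer}
A subset of $H^2_N(\Omega)$ on which $E$ and $F$ are bounded is bounded in $H^2(\Omega)$.
\end{lemma}

\begin{proof}
Since $r^2\le C(1+W(r))$, the bound on $F[w]$ controls $w$ in $H^1(\Omega)$, hence in $L^6(\Omega)$, and thus controls $W'(w)$ in $L^2(\Omega)$. It remains to combine \eqref{ell} with $\|\Delta w\|_2\le\sqrt{2E[w]}+\|W'(w)\|_2$.
\end{proof}

The next lemma amounts to computing $F[w_1]-F[w_2]$ by the trapezoidal rule. This rule is exact for the quadratic part of $F$, so the error contains no derivative.

\begin{lemma}\label{le:chord}
If $w_1,w_2\in H^2_N(\Omega)$ and $F[w_1]=F[w_2]$, then
$$
\big|\ip{\mu[w_1]+\mu[w_2]}{w_1-w_2}\big|\le\frac a2\,\|w_1^2-w_2^2\|_\infty\,\|w_1-w_2\|_2^2\,.
$$
\end{lemma}

\begin{proof}
We have $\ip{-\Delta(w_1+w_2)}{w_1-w_2}=\|\nabla w_1\|_2^2-\|\nabla w_2\|_2^2$ and, for $r,s\in\RR$,
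$$
\big(W'(r)+W'(s)\big)(r-s)=2\big(W(r)-W(s)\big)+\frac a2\,(r^2-s^2)(r-s)^2\,.
$$
The scalar product in the statement is therefore equal to
\[
2\big(F[w_1]-F[w_2]\big)+\frac a2\int_\Omega(w_1^2-w_2^2)(w_1-w_2)^2\,dx\,.\qedhere
\]
\end{proof}

\section{The penalized scheme}\label{sec:scheme}

Fix $v_0\in\MM$. For $n\ge1$, define
$$
X_n:=\alpha+\operatorname{span}\{e_1,\dots,e_n\}\,,\qquad u_n:=\alpha+\sum_{j=1}^n\ip{v_0}{e_j}\,e_j\in X_n\,.
$$
By \eqref{ell}, $u_n\to v_0$ in $H^2(\Omega)$, so that $E[u_n]\to E[v_0]$ and $F[u_n]\to\beta$. The penalized energy
$$
G_n[w]:=E[w]+\frac n2\,\big(F[w]-F[u_n]\big)^2\,,\qquad w\in X_n\,,
$$
is a polynomial in the $n$ coordinates $\ip{w}{e_j}$ of $w$. Let $v_n$ be the maximal solution in $X_n$ of the system of ordinary differential equations
\begin{equation}\label{ode}
\ip{\partial_tv_n}{e_j}=-DG_n[v_n]\,e_j\,,\quad 1\le j\le n\,,\qquad v_n(0)=u_n\,,
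\end{equation}
and set
$$
\mu_n:=\mu[v_n]\,,\qquad g_n:=\partial_tv_n+W''(v_n)\,\mu_n\,,\qquad B_n:=-n\,\big(F[v_n]-F[u_n]\big)\,.
$$
Since $DF[w]\,e_j=\ip{\mu[w]}{e_j}$ and $DE[w]\,e_j=\ip{\mu[w]}{\lambda_je_j+W''(w)e_j}$, the system \eqref{ode} takes the form
\begin{equation}\label{modes}
\ip{g_n}{e_j}=(B_n-\lambda_j)\,\ip{\mu_n}{e_j}\,,\qquad 1\le j\le n\,.
\end{equation}

\begin{lemma}\label{le:energy}
The function $v_n$ is defined on $[0,\infty)$ and, for all $t\ge0$,
\begin{equation}\label{energy}
\int_0^t\|\partial_tv_n\|_2^2\,ds+E[v_n(t)]+\frac n2\,\big(F[v_n(t)]-F[u_n]\big)^2=E[u_n]\,.
\end{equation}
Moreover, $\|v_n(t)\|_{H^2}$ is bounded independently of $n$ and $t$, and the sequences $(\partial_tv_n)$ and $(g_n)$ are bounded in $L^2(Q_T)$ for every $T>0$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the time derivative of $G_n[v_n]$ is $-\|\partial_tv_n\|_2^2$, which gives \eqref{energy} as long as $v_n$ exists. Hence $E[v_n(t)]$ and $F[v_n(t)]$ are bounded independently of $n$ and $t$, and so is $\|v_n(t)\|_{H^2}$ by Lemma~\ref{le:coer}. In particular, $v_n$ does not blow up. The last assertion follows from \eqref{energy} and the resulting bounds on $\|v_n(t)\|_\infty$ and $\|\mu_n(t)\|_2$.
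\end{proof}

\section{Existence}\label{sec:exist}

By Lemma~\ref{le:energy}, the Aubin-Lions-Simon lemma, and a diagonal argument, there is $v\in\mathcal C([0,\infty);Y)$ such that, along a subsequence to which we restrict ourselves from now on,
\begin{equation}\label{conv}
v_n\longrightarrow v\quad\text{in }\ \mathcal C([0,T];Y)\quad\text{for all }T>0\,.
\end{equation}
In particular, $v$ is continuous on $[0,\infty)\times\overline\Omega$ and $v(0)=v_0$. For each $t\ge0$, the uniform $H^2$-bound implies that $v_n(t)\rightharpoonup v(t)$ in $H^2_N(\Omega)$. Thus $v\in L^\infty(0,\infty;H^2(\Omega))$ and $\mu_n(t)\rightharpoonup\mu(t):=\mu[v(t)]$ in $L^2(\Omega)$. By \eqref{energy}, $F[v_n(t)]-F[u_n]\to0$ and $E[v_n(t)]\le E[u_n]$. As $\overline{v_n(t)}=\alpha$, we obtain
\begin{equation}\label{limit}
v(t)\in\MM\quad\text{and}\quad E[v(t)]\le E[v_0]\,,\qquad t\ge0\,.
\end{equation}

Next, $\partial_tv_n$ and $\Delta v_n$ are bounded in $L^2(Q_T)$ and converge in the sense of distributions, hence weakly in $L^2(Q_T)$, while $W'(v_n)$ and $W''(v_n)$ converge uniformly on $Q_T$. Consequently,
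\begin{equation}\label{convg}
g_n\rightharpoonup g:=\partial_tv+W''(v)\,\mu\quad\text{in }\ L^2(Q_T)\,.
\end{equation}
Since $\ip{\mu_n}{e_j}=\ip{\lambda_jv_n+W'(v_n)}{e_j}$, we also deduce from \eqref{conv} that, for each $j\ge1$,
\begin{equation}\label{convm}
\ip{\mu_n}{e_j}\longrightarrow\ip{\mu}{e_j}\quad\text{in }\ \mathcal C([0,T])\,.
\end{equation}
To pass to the limit in \eqref{modes}, it remains to control $B_n$. This is the only place where \eqref{hyp} is used.

\begin{lemma}\label{le:mult}
For every $T>0$, the lower bound \eqref{low} holds and $(B_n)$ is bounded in $L^2(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{hyp} and \eqref{limit}, $\mu(t)$ is never a constant function. The relatively open sets $\{t\in[0,T]:\ip{\mu(t)}{e_j}\ne0\}$, $j\ge1$, thus cover $[0,T]$, and finitely many of them suffice. By continuity, there are $J\ge1$ and $\varepsilon>0$ such that
$$
\max_{1\le j\le J}|\ip{\mu(t)}{e_j}|\ge\varepsilon\,,\qquad t\in[0,T]\,.
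$$
This implies \eqref{low}, because $\ip{\mu}{e_j}=\ip{\mu-\overline\mu}{e_j}$ for $j\ge1$. By \eqref{convm}, if $n\ge J$ is large enough, then for every $t\in[0,T]$ there is $j\in\{1,\dots,J\}$ with $|\ip{\mu_n(t)}{e_j}|\ge\varepsilon/2$. For this $j$, equation \eqref{modes} gives
$$
|B_n(t)|\le\lambda_J+\frac2\varepsilon\,\|g_n(t)\|_2\,,
$$
and we conclude by Lemma~\ref{le:energy}.
\end{proof}

After a further diagonal extraction, $B_n\rightharpoonup B$ in $L^2(0,T)$ for all $T>0$. Together with \eqref{convg} and the uniform convergence \eqref{convm}, this allows us to let $n\to\infty$ in \eqref{modes} for each fixed $j$. We find that, at almost every time,
$$
\lambda_j\ip{\mu}{e_j}=\ip{f}{e_j}\quad\text{for all }j\ge1\,,\qquad\text{where }\ f:=B\mu-g\,.
$$
Since $\|\mu(t)\|_2$ is bounded by \eqref{limit}, $f$ belongs to $L^2(Q_T)$. The description of $H^2_N(\Omega)$ in Section~\ref{sec:prep} and \eqref{ell} then show that
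$$
\mu\in L^2(0,T;H^2_N(\Omega))\qquad\text{and}\qquad-\Delta\mu=f-\overline f\,.
$$
This is exactly \eqref{eq}, with $A:=-\overline f\in L^2(0,T)$.

We are left with the formulas for the multipliers. As $\overline v=\alpha$ and $\overline{\Delta\mu}=0$, averaging \eqref{eq} over $\Omega$ gives \eqref{idA}. Next, for $h>0$, set $\delta_hv(t):=(v(t+h)-v(t))/h$. Since $v$ is bounded, \eqref{limit} and Lemma~\ref{le:chord} yield
$$
\int_0^T\big|\ip{\mu(t+h)+\mu(t)}{\delta_hv(t)}\big|\,dt\le Ch\int_0^T\|\delta_hv(t)\|_2^2\,dt\,.
$$
Both $\partial_tv$ and $\mu$ lie in $L^2(Q_{T+1})$, so that $\delta_hv\to\partial_tv$ and $\mu(\cdot+h)\to\mu$ in $L^2(Q_T)$ as $h\to0$. Hence $\ip{\mu}{\partial_tv}=0$ almost everywhere. By \eqref{eq}, this means that
$$
0=-\|\nabla\mu\|_2^2-\int_\Omega W''(v)\,\mu^2\,dx+(A+B\,\overline\mu)\int_\Omega\mu\,dx+B\,\|\mu-\overline\mu\|_2^2\,,
$$
and inserting \eqref{idA} gives \eqref{idB}. All the assertions of Theorem~\ref{th:main} except uniqueness are now proved.

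\section{Uniqueness}\label{sec:uniq}

Let $v_1$ and $v_2$ be two solutions in the sense of Theorem~\ref{th:main}, with possibly different initial values in $\MM$, and fix $T>0$. Denote their multipliers by $(A_i,B_i)$ and set $\mu_i:=\mu[v_i]$, $i=1,2$. Each $v_i$ is bounded and $\mu_i\in L^\infty(0,T;L^2(\Omega))$, so that $\partial_tv_i\in L^2(Q_T)$ by \eqref{eq}. Put
$$
z:=v_1-v_2\,,\qquad\nu:=\mu_1-\mu_2\,,\qquad\phi:=1+|B_1|+|B_2|+\|\mu_2\|_\infty\,.
$$
Then $\phi\in L^2(0,T)$, thanks to the embedding of $H^2(\Omega)$ in $L^\infty(\Omega)$. Below, $C$ depends only on $a$ and on a bound for $|v_1|+|v_2|$.

We subtract the two equations and take the scalar product with $z$. The term $A_1-A_2$ drops out because $\overline z=0$, and we get, a.e.\ in $(0,T)$,
$$
\frac12\frac{d}{dt}\|z\|_2^2=\ip{\Delta\nu}{z}-\ip{W''(v_1)\mu_1-W''(v_2)\mu_2}{z}+\ip{B_1\mu_1-B_2\mu_2}{z}\,.
$$
Both $z$ and $\nu$ take values in $H^2_N(\Omega)$, and $\Delta z=-\nu+W'(v_1)-W'(v_2)$. Thus
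$$
\ip{\Delta\nu}{z}=\ip{\nu}{\Delta z}\le-\|\nu\|_2^2+C\,\|\nu\|_2\|z\|_2\,.
$$
For the second term, we have
\begin{align*}
\|W''(v_1)\mu_1-W''(v_2)\mu_2\|_2&\le\|W''(v_1)\,\nu\|_2+\|(W''(v_1)-W''(v_2))\,\mu_2\|_2\\
&\le C\,\|\nu\|_2+C\phi\,\|z\|_2\,.
\end{align*}
For the third, Lemma~\ref{le:chord} applies since $F[v_1]=F[v_2]=\beta$, and gives
\begin{align*}
\ip{B_1\mu_1-B_2\mu_2}{z}&=\frac{B_1+B_2}2\,\ip{\nu}{z}+\frac{B_1-B_2}2\,\ip{\mu_1+\mu_2}{z}\\
&\le\phi\,\|\nu\|_2\|z\|_2+C\phi\,\|z\|_2^2\,.
\end{align*}
Collecting these estimates and using Young's inequality and $\phi\ge1$, we arrive at
$$
\frac{d}{dt}\|z\|_2^2+\|\nu\|_2^2\le C\phi^2\,\|z\|_2^2\,.
$$
By Gronwall's lemma,
\begin{equation}\label{stab}
\|z(t)\|_2^2+\int_0^t\|\nu\|_2^2\,ds\le\|z(0)\|_2^2\,\exp\left(C\int_0^T\phi^2\,ds\right),\qquad t\in[0,T]\,.
\end{equation}
Two solutions with the same initial value therefore coincide, and Theorem~\ref{th:main} is proved.

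\begin{proof}[Proof of Corollary~\ref{co:decay}]
By uniqueness, $v(s+\cdot)$ is the solution constructed in Section~\ref{sec:exist} from the initial value $v(s)\in\MM$. The claim is then the inequality in \eqref{limit}.
\end{proof}

\begin{remark}
The stability estimate \eqref{stab}, and hence uniqueness, does not require \eqref{hyp}. For existence, \eqref{hyp} served only to keep the limit curve out of $\ZZ$. In view of \eqref{limit}, Theorem~\ref{th:main} thus remains true under the weaker assumption that $E[w]>E[v_0]$ for all $w\in\ZZ$.
\end{remark}

\end{document}
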